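# Maxwell Compactness and Electro-Magneto Statics in Subanalytic Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every bounded subanalytic open subset of $\mathbb R^3$ has the Maxwell compactness property. No cone, graph or Lipschitz condition is imposed. Thus every conductor described by finitely many polynomial or analytic inequalities is admissible, whatever its cusps, horns, screens and points of contact. In $\mathbb R^N$ we obtain the same result for forms of all ranks, provided the boundary is continuous away from finitely many points. The method also shows that on a compact subanalytic set with isolated singularities, for instance a real algebraic or complex projective variety of any dimension, the $L^2$-cohomology is finite dimensional and the Hodge Laplacian has discrete spectrum. Finally, we deduce the weighted static and the time-harmonic solution theory in the exterior of the above obstacles.

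**AMS MSC-Classifications** 35Q61, 58A12, 58J50, 32B20, 78A30

**Contents.** 1 Introduction. 2 Definitions and preliminaries. 3 Graded grids for degenerating families of sets. 4 Potentials near a singular point. 5 The compactness theorem. 6 Subanalytic obstacles. 7 Electro-magneto statics in exterior domains.

## 1 Introduction

For a bounded domain $\Omega\subset\mathbb R^N$ with smooth boundary, Gaffney's inequality and Rellich's theorem show at once that the embeddings
$$\mathring{\mathbf R}^q(\Omega)\cap\mathbf D^q(\Omega)\hookrightarrow L^{2,q}(\Omega),\qquad q=0,\dots,N,\tag{1.1}$$
are compact. On the left stand the square integrable $q$-forms with square integrable exterior derivative $\operatorname{rot}$, square integrable co-derivative $\operatorname{div}$, and vanishing tangential trace. At a re-entrant edge these forms already fail to lie in $H^1$. The compactness of (1.1), called the *Maxwell compactness property* (MCP), then becomes a hypothesis on the domain.

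The solution theory of Maxwell's equations rests on this hypothesis. Its local version (MLCP) is the standing assumption in Pauly's analysis [10, 11] of the low frequency limit and of the static system
$$\operatorname{rot}E=G,\qquad \operatorname{div}\varepsilon E=f,\qquad \iota^*E=0\tag{1.2}$$
in exterior domains. In classical terms, $N=3$ and $q=1$, the system (1.2) describes the electric field outside a perfect conductor, and (1.1) is the embedding of $H_0(\operatorname{curl})\cap H(\operatorname{div})$ into $L^2$. It is therefore a basic question which conductors are admissible.

The MCP was proved by Weck [17] for a class of piecewise smooth boundaries, by Weber [16] under a cone condition, and by Picard [12] for weak Lipschitz domains; see also [1]. Witsch [18] reached Hölder boundaries of exponent greater than $1/2$. Picard, Weck and Witsch [13] admitted further non-Lipschitz obstacles with cusps. These proofs use local models of the boundary.

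Polynomial inequalities, however, produce singular points with many different scales. Think of a horn whose cross-section at height $t$ contains a square chamber of side $t^2$, joined to the outside by a channel of length $t^3$ and width $t^{20}$. These cross-sections are resonators whose frequencies tend to zero with $t$. So no Poincaré inequality on the cross-sections prevents energy from collecting at the tip.

We will show that no local model is needed.

* **Every bounded subanalytic open set in $\mathbb R^3$ has the MCP** (Theorem 6.3).
* A bounded subanalytic open set in $\mathbb R^N$ has the MCP if it has the segment property at all but finitely many boundary points. Nothing further is assumed at the exceptional points (Theorem 6.3).
* On the regular part of a compact subanalytic set with isolated singularities, the $L^2$-cohomology is finite dimensional and the Hodge Laplacian has discrete spectrum in all ranks (Corollary 5.2).

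Some finiteness assumption is necessary. A bounded domain with infinitely many holes carries infinitely many independent Dirichlet forms, and such a domain can be written as $\{f>0\}$ with $f\in C^\infty$.

The third result belongs to the Hodge theory of singular spaces, which Cheeger [2] developed for cones and horns. For the Laplacian on functions, spectral bounds on algebraic sets are due to Gromov [7] and to Li and Tian [8]. For complex projective varieties with isolated singularities, Ohsawa [9] identified the $L^2$-cohomology with intersection cohomology; see [6] for further discussion. For subanalytic manifolds, Valette [15] determined the $L^p$-cohomology for $p$ large or close to $1$. We know of no earlier proof of discreteness in all ranks for general isolated singularities, real or complex.

Our main tool is a grid on the cross-section at distance $t$ from a singular point. Its combinatorics is independent of $t$, and on each cell the metric agrees with a constant diagonal one up to a factor $t^{-\delta}$, where $\delta>0$ is as small as we please. Projection onto piecewise multilinear forms then reduces the construction of potentials to finitely many Hardy inequalities in $t$. These gain a full power of $t$, which pays for the distortion.

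The grid is built with Valette's regular vector theorem [14]. Its geometric grading is familiar from $hp$ finite elements and from Yomdin's parametrizations [19]. The projection is a tensor product version of the smoothed projections of finite element exterior calculus [3].

In a final section we return to (1.2) in exterior domains. Our notation follows [11]. We do not settle the case of arbitrary non-isolated singularities in dimensions $N\ge4$.

## 2 Definitions and preliminaries

We write $U(x,r)$ for the open ball and $U_r:=U(0,r)$. Constants $C,c>0$ never depend on the small parameter $t$.

"Subanalytic" means globally subanalytic. This includes all semialgebraic sets and all bounded sets that are subanalytic in the classical sense. A family $(S_t)$ is subanalytic if $\{(t,z):z\in S_t\}$ is. We use the following standard facts [4].

**(S1)** Sets and functions defined from subanalytic ones by first order formulas, such as closures, distances, suprema and derivatives, are subanalytic. So are rational powers and analytic functions restricted to compact boxes. In a subanalytic family, connected components and points of the members can be chosen subanalytically.

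**(S2)** A subanalytic subset of $\mathbb R$ is a finite union of points and intervals. A subanalytic function on $(0,1)$ either vanishes for small $t$ or has a Puiseux expansion $ct^a+\dots$ with $c\ne0$ and $a\in\mathbb Q$. Hence, for small $t$, a positive function exceeds some $t^m$, and a bounded one has derivative $O(1/t)$.

**(S3)** Subanalytic functions and sets are of class $C^2$ outside a subanalytic subset of smaller dimension.

**(S4)** If $X$ is subanalytic and $r$ is small, then $X\cap(U_{2r}\setminus\{0\})$ is homeomorphic to $(X\cap\partial U_r)\times(0,2r)$, with $|x|$ as the second coordinate.

We also need one deeper result.

**Theorem 2.1 (Valette [14]).** *Let $(A_t)$ be a subanalytic family of subsets of $\mathbb R^n$ with empty interior. Then there is a subanalytic family of uniformly bi-Lipschitz homeomorphisms $H_t$ of $\mathbb R^n$ such that $H_t(A_t)$ is contained in the graphs of finitely many subanalytic families of uniformly Lipschitz functions $\mathbb R^{n-1}\to\mathbb R$.*

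The next lemma allows us to make constructions for each $t$ separately.

**Lemma 2.2.** *Let $G\subset(0,1)\times\mathbb R^k$ be bounded, open and subanalytic, and let $f:G\to\mathbb R^l$ be bounded and subanalytic. Suppose that each $f(t,\cdot)$ is locally Lipschitz with $|D_zf|\le C$. Then for some $t_0>0$ the map $f$ is locally Lipschitz in $G\cap\{t<t_0\}$, and $|\partial_tf|\le C/t$ there.*

**Proof.** For each $z\in\mathbb Q^k$ the function $f(\cdot,z)$ has finitely many discontinuities. If $t$ is none of these countably many numbers, then equicontinuity in $z$ makes $f$ continuous at all points $(t,z)\in G$. The set of $t$ for which $f$ is discontinuous at some $(t,z)$ is thus countable and subanalytic, hence finite.

Let $G'\subset G$ be a dense open subanalytic set on which $f$ is $C^1$. If the derivative bound failed on $G'$, then (S1) and (S2) would give a subanalytic curve $(t,z(t))\in G'$ along which $t|\partial_tf|\to\infty$ as $t\to0$. But $z(t)$ and $f(t,z(t))$ are bounded, so their derivatives are $O(1/t)$. This contradicts the chain rule.

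Almost every line in the $t$-direction meets $G\setminus G'$ in a finite set. The bound on $G'$ and continuity therefore give the local Lipschitz property. ∎

From now on $M\subset\mathbb R^n$ is a bounded subanalytic $C^\infty$-submanifold of dimension $N$, with the induced metric. The main example is an open set $M=\Omega\subset\mathbb R^N$. We put
$$\partial M:=\overline M\setminus M,\qquad M_r:=M\cap U_r.$$

Let $\mathbf R^q(M)$ and $\mathbf D^q(M)$ be the spaces of $E\in L^{2,q}(M)$ with $\operatorname{rot}E\in L^2$ and $\operatorname{div}E\in L^2$, respectively. A circle denotes the closure of the test forms in the graph norm. The operator $-\operatorname{div}$ on $\mathring{\mathbf D}$ is the adjoint of $\operatorname{rot}$ on $\mathbf R$. In particular,
$$\langle\operatorname{rot}F,\chi E\rangle=-\langle F,\operatorname{div}(\chi E)\rangle\tag{2.1}$$
for $F\in\mathbf R^{q-1}(M_r)$, $E\in\mathring{\mathbf D}^q(M)$ and $\chi\in C_c^\infty(U_r)$.

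For open sets, the star operator shows that the MCP is equivalent to the compactness of
$$\mathbf R^q(M)\cap\mathring{\mathbf D}^q(M)\hookrightarrow L^{2,q}(M),\qquad q=0,\dots,N.\tag{2.2}$$
We work with (2.2).

## 3 Graded grids for degenerating families of sets

Let $B=\prod_{j=1}^n[0,m_j]$ with $m_j\in\mathbb N$. A *cell* of $B$ is a cube $Q=\prod[k_j,k_j+1]\subset B$ with integers $k_j$. Its *star* is
$$Q^*:=B\cap\prod_j\big(k_j-\tfrac14,\;k_j+\tfrac54\big).$$

**Lemma 3.1.** *Let finitely many subanalytic families $(S_t)_{0<t<1}$ of closed subsets of $\mathbb R^n$ be given, and let $R\ge1$, $m\in\mathbb N$, $\delta>0$. Then there are a box $B$, a bounded subanalytic family of maps $\Psi_t:B\to\mathbb R^n$, and subanalytic functions $0<\ell_j(t,Y)\le C$, such that the following hold for small $t$.*

**(i)** *$\Psi_t$ is a Lipschitz embedding with $\Psi_t(\operatorname{int}B)\supset U_R$. The Lipschitz constant of its inverse is at most a power of $1/t$.*

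**(ii)** *Almost everywhere, $c\sum_j\ell_j^2\xi_j^2\le|D\Psi_t\,\xi|^2\le C\sum_j\ell_j^2\xi_j^2$ for all $\xi\in\mathbb R^n$.*

**(iii)** *$\sup_{Q^*}\ell_j(t,\cdot)\le Ct^{-\delta}\inf_{Q^*}\ell_j(t,\cdot)$ for every cell $Q$.*

**(iv)** *If $\Psi_t(Q^*)$ meets one of the given sets $S_t$, then all its points have distance at most $t^m$ from that set.*

**Remark 3.2.** The box $B$ depends on $\delta$ but not on $t$. By (ii) and Lemma 2.2, $\Psi$ is locally Lipschitz in $(t,Y)$ for $Y\in\operatorname{int}B$, and $|\partial_t\Psi|\le C/t$.

**Proof.** We use induction on $n$. For $n=0$ there is nothing to prove. Let $n\geq1$, let $\delta\le1$ be rational, and write points as $(x,y)\in\mathbb R^{n-1}\times\mathbb R$. We drop the index $t$.

*Step 1: Straightening.* Apply Theorem 2.1 to the union of the boundaries of the given sets, with $H(0)=0$. The assertions survive composition with $H^{-1}$ if $R$ and $m$ are increased beforehand. So we may assume that the boundaries lie in finitely many uniformly Lipschitz graphs.

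Truncate these functions at $\pm R$, add the constants $\pm R$, and order them pointwise. This gives uniformly Lipschitz functions $-R=\xi_0\le\dots\le\xi_k=R$ such that, for each given set $S$,
$$\text{every segment }\{x\}\times(\xi_i(x),\xi_{i+1}(x))\text{ lies in }S\text{ or is disjoint from }S.\tag{3.1}$$

*Step 2: Layers.* Put $\delta':=\delta/3$, $\mu:=2m+10$, $\tau:=t^\mu$, and fix an integer $J\ge\mu/\delta'$. Define
$$\eta_i:=\xi_i+i\tau,\qquad h_i:=\eta_{i+1}-\eta_i\in[\tau,C],\qquad d_{i,l}:=2^{\,l-J-1}\,\tau^{1-l/J}h_i^{\,l/J}\quad(0\le l\le J).$$
Then $d_{i,0}=2^{-J-1}\tau$ and $d_{i,J}=h_i/2$. Moreover,
$$|\nabla d_{i,l}|\le|\nabla h_i|,\qquad 2\le d_{i,l+1}/d_{i,l}\le Ct^{-\delta'}.\tag{3.2}$$

Subdivide the band between $\eta_i$ and $\eta_{i+1}$ by the graphs of $\eta_i+d_{i,l}$ and $\eta_{i+1}-d_{i,l}$. Altogether we obtain uniformly Lipschitz functions $\zeta_0<\dots<\zeta_{m_n}$, whose number is independent of $t$.

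Each layer between consecutive $\zeta$'s has a *level* $l$: its distance from the nearer of the graphs $\eta_i,\eta_{i+1}$, measured vertically, ranges from $d_{i,l-1}$ to $d_{i,l}$. Here $d_{i,-1}:=0$. Its thickness lies between $d_{i,l}/2$ and $d_{i,l}$. The two layers adjacent to a graph $\eta_i$ have equal thickness, and so do the two middle layers of a band. Hence, over each point $x$, the thicknesses of adjacent layers differ at most by a factor $Ct^{-\delta'}$.

*Step 3: The base.* Put $\rho:=\tau^{1/2}$. Apply the induction hypothesis, with $\mu$ in place of $m$, to the following closed subsets of $\mathbb R^{n-1}$, for all $i$ and all given sets $S$:

* (a) $\{h_i\le t^{b\delta'}\}$ for the integers $0\le b\le J$;
* (b) the closure of the set of $x$ for which the segment in (3.1) is nonempty and lies in $S$;
* (c) $\{x:\operatorname{dist}((x,\eta_i(x)),S)\le\rho\}$.

We obtain $B'$, $\Psi'$ and $\ell_1,\dots,\ell_{n-1}$. Let $P'$ be the image of a star of $B'$. We claim that
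$$\sup_{P'}h_i\le Ct^{-\delta'}\inf_{P'}h_i.\tag{3.3}$$
Let $x\in P'$. If $h_i(x)>1$, then $h_i\le Ch_i(x)$ everywhere. Otherwise choose $b$ with $t^{(b+1)\delta'}<h_i(x)\le t^{b\delta'}$; we have $b\le J$ because $h_i\ge\tau$. Property (iv) for the set (a) and the Lipschitz bound give, on $P'$,
$$h_i\le t^{b\delta'}+C\tau\le Ct^{-\delta'}h_i(x).$$
This proves (3.3). The same bound follows for every $d_{i,l}$, and hence for the thickness of every layer.

Set $B:=B'\times[0,m_n]$. For $a\le Y_n\le a+1$ and $x=\Psi'(Y')$ define
$$\ell_n:=\zeta_{a+1}(x)-\zeta_a(x),\qquad\Psi(Y',Y_n):=\big(x,\ \zeta_a(x)+(Y_n-a)\ell_n\big).$$
At integer $Y_n$ we take either of the two values of $\ell_n$.

Since $c\tau\le\ell_n\le C$ and $dy=\ell_n\,dY_n+O(1)\,dx$, we get (i) and (ii). A star meets at most three consecutive layers. So Step 2 and (3.3) give (iii), with the factor $Ct^{-3\delta'}=Ct^{-\delta}$.

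*Step 4: Proof of (iv).* Let $P=\Psi(Q^*)$ meet $S$. Let $P'$ be the projection of $P$ to the base, and put $D:=\sup_{Q^*}\ell_n$.

Suppose first that $D\le\tau^{3/4}$. The central layer of $P$ lies within vertical distance $2D$ of one graph $\eta_i$. So all of $P$ lies within $3D\le\rho$ of that graph, and $P'$ meets the corresponding set (c). By the induction hypothesis, every point of $P'$ is within $\tau$ of this set. Hence every point of $P$ is within $2\rho+C\tau\le t^m$ of $S$.

Now suppose that $D>\tau^{3/4}$. By (iii), the layers met by $P$ have thickness at least $c\tau^{3/4}t^\delta$ over $P'$, which exceeds $\tau$. None of them has level $0$, so they belong to a single band $i$. By (3.2), their vertical distance from $\eta_i$ and $\eta_{i+1}$ is at least
$$c\,\tau^{3/4}t^{\delta+\delta'}>k\tau.$$
Therefore $P\subset\{\xi_i<y<\xi_{i+1}\}$, and by (3.1) the set $P'$ meets the set (b). Every point of $P'$ is then within $2\tau$ of a point $x$ whose segment lies in $S$. Since $\xi_i$ and $\xi_{i+1}$ are uniformly Lipschitz, every point of $P$ is within $C\tau\le t^m$ of $S$. ∎

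## 4 Potentials near a singular point

We first solve $\operatorname{rot}v=u$ on a horn, allowing the horn to shrink by a polynomial amount.

**Lemma 4.1.** *Let $\mathcal A\subset\mathcal U$ be open subanalytic subsets of $\{(t,y)\in(0,1)\times\mathbb R^n:|y|<4t\}$. Suppose that for some $b\in\mathbb N$ and all small $t$ the section $\mathcal U_t$ contains all points at distance less than $t^b$ from $\mathcal A_t$. Let $\gamma\in\mathbb R$, let $t_1>0$ be sufficiently small, and restrict both sets to $t<t_1$.*

*Then the space of irrotational $q$-forms in $L^2(\mathcal U,t^\gamma)$ has a closed subspace of finite codimension on which there is a linear map $u\mapsto v$ with*
$$\operatorname{rot}v=u\ \text{ in }\mathcal A,\qquad\int_{\mathcal A}t^{\gamma-1}|v|^2\le C\int_{\mathcal U}t^\gamma|u|^2 .$$

**Proof.** *Step 1: Coordinates.* Apply Lemma 3.1 to $S_t:=t^{-1}\overline{\mathcal A_t}$ with $R=5$, $m=b$ and $\delta=1/(4n)$. Let $W$ be the union of the cells $Q$ for which $\Psi_t(Q)$ meets $S_t$. By (S2), $W$ is independent of $t$ for small $t$. By (i) and (iv), these cells do not touch $\partial B$, and
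$$\mathcal A_t\subset t\Psi_t(\operatorname{int}W),\qquad t\Psi_t(Q^*)\subset\mathcal U_t\quad\text{for }Q\subset W.$$

We pass to the locally bi-Lipschitz coordinates $(t,Y)$ given by $y=t\Psi_t(Y)$. Then
$$dy=(\Psi+t\partial_t\Psi)\,dt+tD\Psi_t\,dY,$$
and the coefficient of $dt$ is bounded by Remark 3.2. So the Euclidean metric is uniformly equivalent to $dt^2+t^2\sum_j\ell_j^2\,dY_j^2$.

For $u=\sum_I(u_I\,dY^I+u_I'\,dt\wedge dY^I)$ and $D\subset B$ put
$$\|u\|_{t,D}^2:=\sum_I\int_D\big(|u_I|^2+|u_I'|^2\big)\,t^{\gamma+n-2|I|}\prod_{j\notin I}\ell_j\prod_{j\in I}\ell_j^{-1}\,dY .$$
Integrated in $t$, this is equivalent to the squared $L^2(t^\gamma)$-norm.

By (S2), the value of $\ell_j$ at the centre of a cell $Q$ is comparable to $t^{a_j(Q)}$, where $a_j(Q)\ge0$. Replacing each $\ell_j$ by $t^{a_j(Q)}$ defines a *frozen norm* on $Q$ and on $Q^*$. By (iii), the frozen and the true norm differ at most by a factor
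$$Ct^{-n\delta/2}=Ct^{-1/8}.\tag{4.1}$$

*Step 2: Projection.* Fix $\varphi\in C_c^\infty((-\frac14,\frac14))$ with $\int\varphi=1$. For $g\in L^2_{\rm loc}(\mathbb R)$ let $\pi^0g$ be the piecewise affine interpolant of $\varphi*g$ at the integers. For $f\in L^2_{\rm loc}(\mathbb R)$ with primitive $F$ put
$$\pi^1f:=(\pi^0F)',\qquad\kappa f:=F-\pi^0F .$$
Neither depends on the choice of $F$. On $[k,k+1]$, the values of all three operators are bounded in terms of the $L^2$-norm of the argument on $(k-\frac14,k+\frac54)$. We have
$$g-\pi^0g=\kappa g',\qquad f-\pi^1f=(\kappa f)'.$$

Write $u=u^0+dY_j\wedge u^1$ with $u^0,u^1$ free of $dY_j$. Acting in the variable $Y_j$, define
$$\Pi_ju:=\pi^0u^0+dY_j\wedge\pi^1u^1,\qquad T_ju:=\kappa u^1.$$
Then $\mathrm{Id}-\Pi_j=\operatorname{rot}T_j+T_j\operatorname{rot}$, where $\operatorname{rot}$ is the exterior derivative in all variables including $t$. In particular, $\Pi_j$ commutes with $\operatorname{rot}$. Put
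$$\Pi:=\Pi_1\cdots\Pi_n,\qquad T:=\sum_j\Pi_1\cdots\Pi_{j-1}T_j .$$
The values of $\Pi u$ and $Tu$ on $Q$ involve only the values of $u$ on $Q^*$ at the same $t$. For irrotational $u$ we obtain
$$u=\Pi u+\operatorname{rot}Tu\qquad\text{in }(0,t_1)\times\operatorname{int}W.\tag{4.2}$$

The operator $\Pi$ preserves the index set $I$ of each component, so it is bounded in the frozen norms uniformly in $t$. The $j$-th term of $T$ removes $dY_j$, and so gains the factor $t\cdot t^{a_j(Q)}\le t$ in these norms. Let $|\cdot|_t$ be the sum of the frozen norms over the cells of $W$. By (4.1),
$$\|Tu\|_{t,W}\le Ct^{3/4}\sum_{Q\subset W}\|u\|_{t,Q^*},\qquad|\Pi u|_t\le Ct^{-1/8}\sum_{Q\subset W}\|u\|_{t,Q^*}.\tag{4.3}$$

*Step 3: Finitely many Hardy inequalities.* Let $V$ be the space of forms on $W$ spanned by the products of continuous piecewise affine functions of single variables $Y_j$ and of piecewise constant multiples of the $dY_j$, with breaks at the integers. It is finite dimensional, independent of $t$, and invariant under $\operatorname{rot}_Y$. We have
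$$\Pi u=g(t)+dt\wedge f(t),\qquad g(t)\in V^q,\quad f(t)\in V^{q-1},\quad\partial_tg=\operatorname{rot}_Yf,\tag{4.4}$$
where the last equation holds because $\Pi u$ is irrotational.

On $V^{q-1}$ the norm $|\cdot|_t$ is equivalent to a finite sum $\sum_\alpha t^{\alpha}p_\alpha$ with fixed seminorms $p_\alpha$. Choose a basis $(e_i)$ adapted to the filtration by the subspaces $\{e:|e|_t=O(t^\alpha)\}$, and let $\alpha_i$ be the exact order of $e_i$. For $e=\sum_ic_ie_i$, triangularity gives $|c_i|\le C\sum_{\alpha\le\alpha_i}p_\alpha(e)$. Hence
$$|e|_t\simeq\sum_it^{\alpha_i}|c_i|\qquad(0<t\le1).$$

Write $f=\sum_if_ie_i$. Choose $\beta\in(\frac18,\frac38)$ with $\alpha_i+\beta\ne\frac12$ for all $i$. By (4.3), the functions $t^{\alpha_i+\beta}f_i$ are bounded in $L^2(0,t_1)$ in terms of $u$. Put
$$F_i(t):=\int_0^tf_i\quad\text{if }\alpha_i+\beta<\tfrac12,\qquad F_i(t):=-\int_t^{t_1}f_i\quad\text{otherwise},$$
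and $F:=\sum_iF_ie_i$. Hardy's inequality gives
$$\|t^{\alpha_i+\beta-1}F_i\|_{L^2}\le C\|t^{\alpha_i+\beta}f_i\|_{L^2}.$$
By (4.1) and $\beta<\frac38$ we have $t^{-1/2}\|F\|_{t,W}\le Ct^{\beta-1}|F|_t$. So $F$ satisfies the estimate asserted for $v$, and by (4.3) so does $Tu$.

Finally, (4.4) shows that
$$\Pi u-\operatorname{rot}F=g-\operatorname{rot}_YF$$
is independent of $t$. It is therefore an element of the finite dimensional space $V^q$, and it depends linearly and continuously on $u$. On the kernel of this map, (4.2) shows that $v:=Tu+F$ is the required potential. ∎

To use Lemma 4.1, we must be able to move $M$ polynomially far away from $\partial M$ with bounded distortion. We place the point under consideration at the origin.

**Definition 4.2.** $M$ is *retractable* at $0\in\partial M$ if there are $r_0>0$, $m\in\mathbb N$ and a locally Lipschitz map $\Phi:[0,1]\times M_{r_0}\to M$ with $\Phi_0=\mathrm{Id}$ and the following properties.

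**(R1)** Each $\Phi_s$ is injective, and
$$|D\Phi_s|\le C,\qquad|\det D\Phi_s|\ge c,\qquad|\partial_s\Phi|\le C|x|,\qquad|x|/2\le|\Phi_s(x)|\le2|x|.$$

**(R2)** $\operatorname{dist}(\Phi_1(x),\partial M)\ge|x|^m$.

**(R3)** For $0<r_1<r_2<r_0$ and all sufficiently small $s>0$, the set $\Phi_s(M\cap\{r_1\le|x|\le r_2\})$ is relatively compact in $M$.

Put $K_sE:=\int_0^s\partial_\sigma\lrcorner\,\Phi^*E\,d\sigma$. By (R1) and the area formula,
$$\big\||x|^{-\alpha}\Phi_s^*E\big\|\le C\big\||x|^{-\alpha}E\big\|\quad(\alpha=0,\tfrac12),\qquad\big\||x|^{-1}K_sE\big\|\le Cs\|E\|.\tag{4.5}$$
The homotopy formula
$$\Phi_s^*E-E=\operatorname{rot}K_sE+K_s\operatorname{rot}E\tag{4.6}$$
holds for smooth forms and locally Lipschitz homotopies [5, §4.1]. By (4.5) and density it extends to $E\in\mathbf R^q$. In $M_r$, both formulas involve $E$ only in $M_{2r}$.

**Lemma 4.3.** *Let $M$ be retractable at $0$, and let $r>0$. Then there are $r'\in(0,r)$, a closed subspace $Z$ of finite codimension in the space of irrotational forms in $L^{2,q}(M_r)$, and a linear operator $\mathcal L$ on $Z$, such that*
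$$\operatorname{rot}\mathcal LE=E\ \text{ in }M_{r'},\qquad\big\||x|^{-1/2}\mathcal LE\big\|_{L^2(M_{r'})}\le C\|E\|_{L^2(M_r)} .$$

**Proof.** The set
$$M^t:=\{x\in M:\ t<|x|<3t,\ \operatorname{dist}(x,\partial M)>t^{m+1}\}$$
is relatively compact in $M$. By the tubular neighbourhood theorem and (S1), (S2), there is an integer $b\ge m+2$ such that the following hold for small $t$:

* on the $3t^b$-neighbourhood of $M^t$, the nearest point projection $P$ onto $M$ is well defined and smooth;
* $P(x+\nu)=x$ for $x\in M^t$ and normal vectors $|\nu|<3t^b$;
* the second fundamental form of $M$ is at most $t^{1-b}$ at all the foot points.

If $M$ is open, then $P=\mathrm{Id}$. In the normal coordinates $y=x+\nu$, Lebesgue measure is comparable to $dx\,d\nu$, and $|DP|\le2$.

For small $t$ put
$$\mathcal A:=\{(t,y):\operatorname{dist}(y,M^t)<t^b\},\qquad\mathcal U:=\{(t,y):\operatorname{dist}(y,M^t)<2t^b\},$$
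and let $\gamma:=-1-b(n-N)$. These sets satisfy the hypotheses of Lemma 4.1. Take $t_1<r/4$ as in that lemma.

For irrotational $E\in L^{2,q}(M_r)$, let $u$ be the pull-back of $E$ under $(t,y)\mapsto P(y)$. It is irrotational. On the fibre over $x$ we have $t\simeq|x|$ and $|\nu|<2t^b$. Hence
$$\int_{\mathcal U}t^\gamma|u|^2\le C\|E\|^2.$$
Let $Z$ consist of those $E$ for which $u$ lies in the subspace of Lemma 4.1, and let $v$ be the potential of $u$.

We transfer $v$ to the open subset
$$M^\sharp:=\{x\in M_{t_1}:\operatorname{dist}(x,\partial M)>|x|^{m+1}\}.$$
Let $P_x^\perp$ be the orthogonal projection onto the normal space at $x$. For $\lambda\in[\frac12,\frac34]$ and $\theta\in\mathbb R^n$ with $|\theta|\le\frac12$, define
$$\sigma_{\lambda,\theta}:M^\sharp\to\mathcal A,\qquad\sigma_{\lambda,\theta}(x):=\big(\lambda|x|,\ x+(\lambda|x|)^bP_x^\perp\theta\big).$$
These maps have uniformly bounded derivatives and are right inverses of $(t,y)\mapsto P(y)$.

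Let $w$ be the mean of $\sigma_{\lambda,\theta}^*v$ over $\lambda$ and $\theta$. Then
$$|w(x)|^2\le C|x|^{\gamma}\int_{|x|/2}^{3|x|/4}\int_{|\nu|<t^b}|v(t,x+\nu)|^2\,d\nu\,dt .$$
Thus the averaging operator is locally bounded in $L^2$, and by density it commutes with $\operatorname{rot}$. We obtain
$$\operatorname{rot}w=E\ \text{ in }M^\sharp,\qquad\int_{M^\sharp}|x|^{-1}|w|^2\le C\int_{\mathcal A}t^{\gamma-1}|v|^2\le C\|E\|^2 .$$

By (R1) and (R2), $\Phi_1(M_{r'})\subset M^\sharp$ for small $r'$. Now (4.5) and (4.6) show that $\mathcal LE:=\Phi_1^*w-K_1E$ has the required properties. ∎

## 5 The compactness theorem

**Theorem 5.1.** *Let $M$ be a bounded subanalytic $C^\infty$-submanifold of $\mathbb R^n$ that is retractable at every point of $\partial M$. Then the embeddings (2.2) are compact.*

**Corollary 5.2.** *Let $X\subset\mathbb R^n$ be compact and subanalytic, and let $\Sigma\subset X$ be a finite set such that $M=X\setminus\Sigma$ is a $C^\infty$-submanifold. Then for every $q$:*

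* *the range $\operatorname{rot}\mathbf R^{q-1}(M)$ is closed;*
* *the $L^2$-cohomology $\{E\in\mathbf R^q(M):\operatorname{rot}E=0\}/\operatorname{rot}\mathbf R^{q-1}(M)$ is finite dimensional;*
* *the Hodge Laplacian with form domain $\mathbf R^q(M)\cap\mathring{\mathbf D}^q(M)$ has discrete spectrum.*

**Remark 5.3.** If $M$ is orientable, the star operator gives the same for the form domain $\mathring{\mathbf R}^q\cap\mathbf D^q$. Complex projective space with the Fubini–Study metric embeds isometrically as a real algebraic manifold. So the corollary covers all complex projective varieties with isolated singularities.

**Proof.** Let $E_k\rightharpoonup0$ in $\mathbf R^q(M)\cap\mathring{\mathbf D}^q(M)$. By interior regularity and Rellich's theorem, $E_k\to0$ in $L^2$ on compact subsets of $M$. Since $\overline M$ is compact, it suffices to prove convergence near each point of $\partial M$. We take this point to be $0$.

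*Step 1: No concentration in a punctured neighbourhood.* Let $\chi\ge0$ be smooth with support in $\{r_1<|x|<r_2\}$, where $0<r_1<r_2<r_0$. By (4.6) and (2.1),
$$\int\chi|E_k|^2=\langle\Phi_s^*E_k,\chi E_k\rangle+\langle K_sE_k,\operatorname{div}(\chi E_k)\rangle-\langle K_s\operatorname{rot}E_k,\chi E_k\rangle .$$
For small fixed $s>0$, the first term tends to zero by (R1), (R3) and the interior convergence. By (4.5), the other two are bounded by $C_\chi s$. Letting $k\to\infty$ and then $s\to0$ gives $\int\chi|E_k|^2\to0$.

*Step 2: No concentration at the point.* Apply Lemma 4.3 with $r=r_0$ and rank $q+1$. The forms in $\mathbf R^q(M_{r_0})$ whose rotation lies in $Z$ make up a closed subspace of finite codimension. Let $\tilde E_k$ be the orthogonal projection of $E_k$ onto this subspace. Since $E_k\rightharpoonup0$, we have $E_k-\tilde E_k\to0$ strongly.

Put $v_k:=\mathcal L\operatorname{rot}\tilde E_k$. Then $\tilde E_k-v_k$ is irrotational in $M_{r'}$ and tends to zero weakly. Apply Lemma 4.3 again, with radius $r'$ and rank $q$, and project in the same way. For some $r''>0$ we obtain
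$$E_k=v_k+\operatorname{rot}w_k+o(1)\quad\text{in }L^2(M_{r''}),$$
where $|x|^{-1/2}v_k$ and $|x|^{-1/2}w_k$ are bounded in $L^2(M_{r''})$.

For $\varrho<r''$ let $\chi\in C_c^\infty(U_\varrho)$ satisfy $0\le\chi\le1$ and $\chi=1$ in $U_{\varrho/2}$. By (2.1),
$$\int\chi|E_k|^2=\langle v_k,\chi E_k\rangle-\langle w_k,\chi\operatorname{div}E_k\rangle-\langle w_k,[\operatorname{div},\chi]E_k\rangle+o(1).$$
The first two terms are bounded by $C\varrho^{1/2}$, with $C$ independent of $\varrho$. The third tends to zero by Step 1. Using Step 1 once more,
$$\limsup_{k\to\infty}\|E_k\|_{L^2(M_{r''})}^2\le C\varrho^{1/2}.$$
As $\varrho$ is arbitrary, the theorem follows.

In the corollary, every point of $\partial M\subset\Sigma$ is isolated in $\partial M$. So $\Phi_s=\mathrm{Id}$ satisfies (R1)–(R3), and (2.2) is compact. Thus the Laplacian has compact resolvent. This implies that the ranges are closed and that the cohomology is isomorphic to the finite dimensional kernel of the Laplacian. ∎

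## 6 Subanalytic obstacles

Let $\Omega\subset\mathbb R^N$ be open. Call a unit vector $e$ *admissible* for $(x,\varrho)$ if
$$y+\sigma e\in\Omega\qquad\text{for all }y\in\overline\Omega\cap U(x,\varrho)\text{ and }0<\sigma<\varrho.$$
The set $\Omega$ has the *segment property* at $x\in\partial\Omega$ if some $e$ is admissible for some $(x,\varrho)$. This holds wherever $\Omega$ is locally the region above a continuous graph.

**Lemma 6.1.** *Let $\Omega\subset\mathbb R^N$ be bounded, open and subanalytic, with $0\in\partial\Omega$. Suppose that $\Omega$ has the segment property at all boundary points $x\ne0$ near $0$. Then $\Omega$ is retractable at $0$.*

**Proof.** For $x\in\partial\Omega$, consider the supremum of the radii $\varrho\le1$ for which there is an admissible vector. This is a subanalytic, $1$-Lipschitz function of $x$, positive for small $x\ne0$. By (S2) there is an integer $b\ge2$ such that it exceeds $8\varrho(x)$ for small $x\neq0$, where $\varrho(x):=|x|^b$.

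We work so close to $0$ that $\varrho$ varies at most by a factor $2$ on each ball $U(x,8\varrho(x))$. Choose a Whitney type family of points $x_i\in\partial\Omega\setminus\{0\}$, and put $\varrho_i:=\varrho(x_i)$. We require that the family is locally finite away from $0$, that the balls $U(x_i,\varrho_i/2)$ cover $\partial\Omega\setminus\{0\}$ near $0$, and that no point lies in more than $n_0=n_0(N)$ of the balls $U(x_i,2\varrho_i)$. Put $c_0:=1/(16n_0)$.

For $e$ admissible for $(x,8\varrho(x))$ and $0<s\le1$, compactness gives
$$\eta(x,e,s):=\min\big\{\operatorname{dist}(y+\sigma e,\partial\Omega):\ y\in\overline\Omega,\ |y-x|\le\varrho(x),\ sc_0\varrho(x)\le\sigma\le\varrho(x)\big\}>0 .$$
The function $\sup_e\eta(x,e,1)$ is subanalytic. It is locally bounded below, because a vector admissible for a radius greater than $8\varrho(x)$ also serves all nearby points. By (S2) we can therefore choose admissible vectors $e_i$ with $\eta(x_i,e_i,1)\ge|x_i|^{m}$ for a fixed $m$. Define
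$$\Phi_s(x):=x+sX(x),\qquad X(x):=c_0\sum_i\big(2\varrho_i-|x-x_i|\big)_+\,e_i .$$
Then $|DX|\le1/16$ and $|X(x)|\le\varrho(x)/4$, which gives the bounds in (R1).

Fix $x\in\Omega$. The translation by $sX(x)$ is a composition, in any order, of translations along vectors $e_i$ with $|x-x_i|<2\varrho_i$. Their total length is at most $\varrho(x)/4$. By admissibility, each of them carries $\Omega\cap U(x,2\varrho(x))$ into $\Omega$. Hence $\Phi_s(x)\in\Omega$, and small balls contained in $\Omega$ remain in $\Omega$ under these translations.

If $\operatorname{dist}(x,\partial\Omega)\ge\varrho(x)/8$, the same therefore holds for $\Phi_s(x)$. Otherwise $|x-x_i|<\varrho_i$ for some $i$. Performing that translation first, we find
$$\operatorname{dist}(\Phi_s(x),\partial\Omega)\ge\min\{\eta(x_i,e_i,s),\ \varrho(x)/2\}.$$
This proves (R3), and (R2) with a larger $m$. ∎

In $\mathbb R^3$ the segment property may fail along whole curves and surfaces, for instance at curved cuspidal edges and on screens. Here we use that the cross-sections are two dimensional.

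**Lemma 6.2.** *Let $\Gamma\subset S^2$ be a compact subanalytic set of dimension at most one without isolated points. Let $L$ be a union of components of $S^2\setminus\Gamma$. Then there is a locally Lipschitz subanalytic map $\phi:[0,1]\times L\to L$ with $\phi_0=\mathrm{Id}$ such that:*

* *each $\phi_s$ is injective;*
* *$|\partial_s\phi|$, $|D\phi_s|$ and $|(D\phi_s)^{-1}|$ are bounded by an absolute constant;*
* *$\phi_s(L)$ is relatively compact in $L$ for $s>0$.*

*If $\Gamma$ and $L$ vary in a subanalytic family, then $\phi$ can be chosen to do so as well.*

**Proof.** Let $\Sigma$ be the finite set of points at which $\Gamma$ is not a $C^2$-curve without boundary. Use geodesic polar coordinates $(r,\theta)$ about each point of $\Sigma$. By (S2) there is $\rho\in(0,\frac1{10})$ with the following properties.

* The discs $\{r<3\rho\}$ are disjoint.
* In each punctured disc, $\Gamma$ consists of finitely many disjoint $C^1$-arcs $\theta=\theta_j(r)$ with $|r\theta_j'|\le1$. There is at least one arc, since $\Gamma$ has no isolated points.
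* For each sector $\theta_-(r)<\theta<\theta_+(r)$ between consecutive arcs, $h(r):=r(\theta_+-\theta_-)/2$ is strictly increasing. The case $\theta_+=\theta_-+2\pi$ is included.

*Moving away from $\Sigma$.* The coordinates
$$u:=r,\qquad v:=r\Big(\theta-\frac{\theta_++\theta_-}2\Big)$$
map a sector onto $\{0<u<3\rho,\ |v|<h(u)\}$. The derivative of this map and its inverse are bounded by an absolute constant. In every sector contained in $L$ put
$$\phi'_s(u,v):=\Big(u+\frac s2(2\rho-u)_+,\ v\Big),$$
and let $\phi'_s$ be the identity elsewhere in $L$.

Since $h$ increases, $\phi'_s$ maps $L$ injectively into itself. It has the required derivative bounds and does not decrease $r$. Since $h$ increases strictly, for $s>0$ it maps the part $\{r\le3\rho/2\}$ of $L$ into a compact subset of $L$.

*Moving away from the rest of $\Gamma$.* Consider points $\sigma\in\Gamma$ with $\operatorname{dist}(\sigma,\Sigma)>\rho/4$, either of the two unit normals $\nu$ at $\sigma$, and $0<d<2\epsilon$. For sufficiently small $\epsilon<\rho/100$, the map $(\sigma,\nu,d)\mapsto\exp_\sigma(d\nu)$ is injective, avoids $\Gamma$, and distorts lengths at most by a factor $2$. Let
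$$\beta(\sigma):=\min\big\{1,\ (2\operatorname{dist}(\sigma,\Sigma)/\rho-1)_+\big\}.$$
Define
$$\phi_s''(\sigma,\nu,d):=\Big(\sigma,\ \nu,\ d+\frac s2\beta(\sigma)(\epsilon-d)_+\Big),$$
and let $\phi''_s$ be the identity elsewhere in $L$. This map is injective and preserves $L$. It has the required derivative bounds, because $\epsilon|\beta'|\le1$. For $s>0$ it maps $L\cap\{\operatorname{dist}(\cdot,\Sigma)>3\rho/2\}$ into a compact subset of $L$.

Thus $\phi_s:=\phi_s''\circ\phi_s'$ has the stated properties. The conditions on $\rho$ and $\epsilon$ and the definitions of both maps are of first order, so the last assertion follows from (S1). ∎

We can now prove our main result.

**Theorem 6.3.** *Let $\Omega\subset\mathbb R^N$ be bounded, open and subanalytic. Then $\Omega$ has the Maxwell compactness property in each of the following cases:*

**(i)** *$N=3$.*

**(ii)** *$N$ is arbitrary, and $\Omega$ has the segment property at all but finitely many boundary points.*

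**Remark 6.4.** The MCP does not depend on the medium [12]. Hence $\mathring{\mathbf R}^q\cap\varepsilon^{-1}\mathbf D^q$ embeds compactly into $L^2$ for every bounded, measurable, symmetric and uniformly positive definite $\varepsilon$. In particular, the non-zero spectrum of every bounded subanalytic cavity in $\mathbb R^3$ is discrete, and its space of Dirichlet fields is finite dimensional.

**Proof.** Case (ii) follows from Lemma 6.1 and Theorem 5.1. Let $N=3$.

*Step 1: Removing thin parts of the boundary.* Let $\mathcal N$ be the set of points of $\partial\Omega$ near which $\partial\Omega$ has dimension at most one. Such a set does not separate a ball. So $\Omega':=\Omega\cup\mathcal N$ is open and subanalytic, and $\partial\Omega'=\partial\Omega\setminus\mathcal N$ has dimension two near each of its points.

The set $\overline{\mathcal N}$ has finite length and hence zero capacity. Thus there are Lipschitz functions $0\le\chi_j\le1$, vanishing near $\overline{\mathcal N}$, with $\chi_j\to1$ almost everywhere and $\nabla\chi_j\to0$ in $L^2$. Multiplying test forms by $\chi_j$ shows that $\mathbf R^q(\Omega)=\mathbf R^q(\Omega')$. The domains $\mathring{\mathbf D}^q$ of the adjoints then coincide too. We may therefore assume that $\partial\Omega$ is purely two dimensional.

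*Step 2: Retractability.* Let $0\in\partial\Omega$, and put
$$\Gamma_t:=\{z\in S^2:tz\in\partial\Omega\},\qquad L_t:=\{z\in S^2:tz\in\Omega\}.$$
By (S4) and Step 1, these sets satisfy the hypotheses of Lemma 6.2 for small $t$. Let $\phi^t$ be the resulting subanalytic family, and define
$$\Phi_s(tz):=t\,\phi_s^t(z).$$

Extend $\phi^t$ constantly in $s$ beyond $[0,1]$, and homogeneously of degree zero in $z$ to a spherical shell. Lemma 2.2, applied in the variables $(s,z)$, shows that $\Phi$ is locally Lipschitz near the origin and that $|t\,\partial_t\phi^t|\le C$. In polar coordinates $D\Phi_s$ is block triangular, with diagonal blocks $1$ and $D\phi^t_s$ and a bounded off-diagonal block. This proves (R1).

By Lemma 6.2, the subanalytic function
$$D(s,t):=\inf\{\operatorname{dist}(\Phi_s(x),\partial\Omega):x\in\Omega,\ |x|=t\}$$
is positive for $s>0$. So (S2) gives $D(1,t)\ge t^m$ for small $t$, which is (R2).

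By (S3), $D$ is continuous off a closed subanalytic set of dimension at most one. For small $t$, this set contains only finitely many points $(s,t)$. By (S2) it therefore misses a region $\{0<t<r_0,\ 0<s<t^b\}$. Hence, for every sufficiently small $s>0$, the function $D(s,\cdot)$ has a positive minimum on a given compact subinterval of $(0,r_0)$. This is (R3).

Thus $\Omega$ is retractable at every boundary point, and Theorem 5.1 applies. ∎

## 7 Electro-magneto statics in exterior domains

We conclude with the consequences for (1.2). In this section we use the weighted spaces, the tower-forms and the $\tau$-admissible transformations of [10, 11], with the notation of [11].

**Theorem 7.1.** *Let $\Omega\subset\mathbb R^N$, $N\ge3$, be an exterior domain with subanalytic complement. If $N\ge4$, assume the segment property at all but finitely many boundary points. Then $\Omega$ has the MLCP, that is, the embeddings*
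$$\mathring{\mathbf R}^q(\Omega)\cap\mathbf D^q(\Omega)\hookrightarrow L^{2,q}_{\rm loc}(\overline\Omega)$$
*are compact for all $q$.*

**Corollary 7.2.** *Let $\Omega\subset\mathbb R^3$ be any exterior domain with subanalytic complement.*

**(i)** *The spaces of Dirichlet forms ${}_\varepsilon\mathcal H^q(\Omega)$ are finite dimensional.*

**(ii)** *Let $s>-\frac12$ with $s\notin\mathbb I$. Let $\varepsilon$ be $\tau$-$C^1$-admissible with $\tau>\max\{0,s-\frac32\}$ and $\tau\ge-s$. Then the static operator*
$$E\mapsto\big(\operatorname{div}\varepsilon E,\ \operatorname{rot}E,\ \Phi_\varepsilon(E)\big)$$
*of [11, Theorem 4.1] is a topological isomorphism from*
$$\big(\mathring R^q_{s-1}(\Omega)\cap\varepsilon^{-1}D^q_{s-1}(\Omega)\big)\boxplus\eta\,\mathcal D^q(\bar{\mathcal I}^{q,0}_{s-1})\boxplus\eta\,\check{\mathcal D}^{q,1}_{s-1}$$
*onto $\mathbb W^q_s(\Omega)$.*

**(iii)** *For $\tau$-admissible $\varepsilon,\mu$ with $\tau>1$, the limiting absorption principle and the Fredholm alternative of [10] hold for the time-harmonic problem at real frequencies $\omega\ne0$.*

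**Proof.** For large $R$, the set $\Omega\cap U_R$ satisfies the hypotheses of Theorem 6.3. Multiplication by $\chi\in C_c^\infty(U_R)$ maps $\mathring{\mathbf R}^q(\Omega)\cap\mathbf D^q(\Omega)$ boundedly into the corresponding space on $\Omega\cap U_R$. This proves the theorem. The statements of the corollary are proved in [10, 11] for every exterior domain with the MLCP. ∎

## References

[1] S. Bauer, D. Pauly, M. Schomburg, Weck's selection theorem: the Maxwell compactness property for bounded weak Lipschitz domains with mixed boundary conditions in arbitrary dimensions, arXiv:1809.01192.

[2] J. Cheeger, On the Hodge theory of Riemannian pseudomanifolds, *Proc. Sympos. Pure Math.* 36 (1980), 91–146.

[3] S. H. Christiansen, R. Winther, Smoothed projections in finite element exterior calculus, *Math. Comp.* 77 (2008), 813–829.

[4] L. van den Dries, C. Miller, Geometric categories and o-minimal structures, *Duke Math. J.* 84 (1996), 497–540.

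[5] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[6] D. Grieser, M. Lesch, On the $L^2$-Stokes theorem and Hodge theory for singular algebraic varieties, *Math. Nachr.* 246/247 (2002), 68–82.

[7] M. Gromov, Spectral geometry of semi-algebraic sets, *Ann. Inst. Fourier* 42 (1992), 249–274.

[8] P. Li, G. Tian, On the heat kernel of the Bergmann metric on algebraic varieties, *J. Amer. Math. Soc.* 8 (1995), 857–877.

[9] T. Ohsawa, On the $L^2$ cohomology of complex spaces, *Math. Z.* 209 (1992).

[10] D. Pauly, Low frequency asymptotics for time-harmonic generalized Maxwell equations in nonsmooth exterior domains, *Adv. Math. Sci. Appl.* 16 (2006), 591–622; arXiv:1105.4066.

[11] D. Pauly, Generalized electro-magneto statics in nonsmooth exterior domains, *Analysis* 27 (2007), 425–464.

[12] R. Picard, An elementary proof for a compact imbedding result in generalized electromagnetic theory, *Math. Z.* 187 (1984), 151–164.

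[13] R. Picard, N. Weck, K.-J. Witsch, Time-harmonic Maxwell equations in the exterior of perfectly conducting, irregular obstacles, *Analysis* 21 (2001), 231–263.

[14] G. Valette, Regular vectors and bi-Lipschitz trivial stratifications in o-minimal structures, in *Handbook of Geometry and Topology of Singularities IV*, Springer, 2023. See also G. Valette, Lipschitz triangulations, *Illinois J. Math.* 49 (2005), 953–979.

[15] G. Valette, Poincaré duality for $L^p$ cohomology on subanalytic singular spaces, *Math. Ann.* 380 (2021).

[16] C. Weber, A local compactness theorem for Maxwell's equations, *Math. Methods Appl. Sci.* 2 (1980), 12–25.

[17] N. Weck, Maxwell's boundary value problem on Riemannian manifolds with nonsmooth boundaries, *J. Math. Anal. Appl.* 46 (1974), 410–437.

[18] K.-J. Witsch, A remark on a compactness result in electromagnetic theory, *Math. Methods Appl. Sci.* 16 (1993), 123–129.

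[19] Y. Yomdin, Analytic reparametrization of semi-algebraic sets, *J. Complexity* 24 (2008), 54–76.
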